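# Kirby–Ramanujam spheres without Kirby diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar Aguilar and Şavk proved by Kirby calculus that the boundaries of three infinite families of homology planes bound Mazur or Poénaru manifolds. We give a short proof with no link diagrams and no induction. The fillings are compact cores of homology planes, and their handles come from a lemma about 3-manifolds. The proof also shows that all three families bound Mazur manifolds.

## 1. The result

A *Mazur manifold* is a compact contractible smooth 4-manifold with one handle of each index 0, 1, 2. A *Poénaru manifold* is a contractible 4-manifold obtained by attaching one 2-handle to the exterior of a ribbon disc in $B^4$. A *homology plane* is a smooth complex algebraic surface with the integral homology of a point. Its *boundary* is the 3-manifold plumbed along the dual graph of its divisor at infinity. A *Kirby–Ramanujam sphere* is a homology sphere other than $S^3$ that bounds both a homology plane and a Mazur or Poénaru manifold.

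Let $X(n)$, $Y(n)$, $Z(n)$ be the dual graphs of the homology planes of tom Dieck–Petrie [DP], Zaidenberg [Za] and Gurjar–Miyanishi [GM] specified by the numerical data in [AS, §§2, 4]. We recall these data and compute the graphs in §5. The surfaces have logarithmic Kodaira dimensions 2, 2 and 1. These values, which [AS] takes from the literature, play no role below.

**Theorem.** *Let $n\ge1$.*

1. *$\partial X(n)$ bounds a Mazur manifold.*
2. *$\partial Y(n)$ bounds a Poénaru manifold with one 0-handle, two 1-handles and two 2-handles.*
3. *$\partial Z(n)$ bounds a Poénaru manifold with one 0-handle, $n+1$ 1-handles and $n+1$ 2-handles.*
4. *All three are Kirby–Ramanujam spheres.*
5. *Each of the three graphs is the dual graph of a homology plane diffeomorphic to the interior of a Mazur manifold. In particular, $\partial Y(n)$ and $\partial Z(n)$ also bound Mazur manifolds.*

### Previous work

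Kirby showed that the boundary of Ramanujam's surface bounds a Mazur manifold [Ma, p. 56]. Parts 1–4 are Theorem 1 of [AS], and the proof there is the only one I know. It has four ingredients:

- a separate sequence of Kirby moves for each family, with an auxiliary surgery curve;
- induction by the Akbulut–Larson trick [AL];
- the fusion numbers of generalized square knots;
- a surgery lemma of Şavk [Sa, Lemma 2.1].

For a non-trivial ribbon knot, that lemma by itself yields only a homology ball, as the remarks following it in [Sa] explain.

Handle decompositions of affine surfaces have been studied by Pełka–Raźny [PR], Sugawara [Su] and Akagawa–Kasuya–Sugawara [AKS]. The last paper develops McLean's observation that a Kaliman modification attaches a 2-handle, and applies it to the curves $x^p=y^q$. We use that observation in part 3.

### What is new

The contributions are the proof and, for general $n$, part 5. We slice an affine surface along one real hyperplane. It falls into two thickened 3-manifolds $N_0\times I$ and $N_1\times I$, glued along a genus two handlebody $H$. Each $N_j$ is $H$ plus one 2-handle, so the surface is *either half plus one 2-handle*. If $N_j$ is a solid torus, this is a Mazur decomposition. If $N_j$ is a knot exterior, it is a Poénaru decomposition.

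We use none of the four ingredients above, and we prove contractibility directly. The background needed is regular neighbourhoods, handle cancellation, Hirzebruch–Jung continued fractions and elementary facts about Seifert fibrations. Corners are rounded without comment.

## 2. Exteriors and cuts

Let $D$ be a curve in a smooth projective surface $V$. Its *exterior* is the complement of an open regular neighbourhood of $D$ (see [Du]). It is a compact 4-manifold whose interior is diffeomorphic to $V\setminus D$. It does not change if we blow up a point of $D$ and take the total transform. If $D$ is a normal crossing tree of rational curves, the boundary of the exterior is the plumbed manifold of the dual graph.

Suppose a smooth rational component $E$ meets the rest of $D$ transversally in $k\geq1$ points. Deleting $E$ from $D$ returns to the exterior the piece
$$(S^2\setminus k\text{ open discs})\times D^2 .$$
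For $k=1$ this is a 2-handle attached along a meridian of $E$. For $k=2$ it is $(\text{solid torus})\times I$.

Now let two branches $A,B$ of $D$ cross transversally. Their meridians $\alpha,\beta$ form a basis for the homology of the linking torus $T=\{|z|=|w|=\varepsilon\}$, which lies in the boundary of the exterior. Blowing up a crossing creates a curve whose meridian is the sum of the two adjacent meridians. So, given coprime $p,q>0$, we can blow up crossings over this point until a curve $E$ with meridian $p\alpha+q\beta$ appears. Deleting $E$ from the total transform is the *cut of slope $p\alpha+q\beta$*, or of *type $(p,q)$*. This is the classical operation of cutting a cycle [DP].

The linking tori along the exceptional chain are all parallel to $T$. The case $k=2$ therefore gives:

> **(C)** A cut glues $(\text{solid torus})\times I$ to the exterior along a neighbourhood $T\times I$ of $T$ in the boundary. The meridian of the solid torus goes to the slope of the cut.

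## 3. Two kinds of 3-manifold

Let $P_k$ be a disc with $k$ holes, and let $H_k=P_k\times I$, a handlebody of genus $k$. Write $P=P_2$ and $H=H_2$. When we build a 3-manifold from $H_k$ by attaching handles, we push $H_k$ slightly into the interior and ignore collars.

Write $S^1=I\cup I'$ as a union of two arcs, so that $H\subset P\times S^1$. Let $m_1,m_2$ be the inner boundary circles of $P$, and let $t$ be the circle factor. Let $M(\gamma_1,\gamma_2)$ be the Dehn filling of $P\times S^1$ along slopes $\gamma_i=p_it+q_im_i$ on the tori $T_i=m_i\times S^1$, where $p_i,q_i>0$.

If a knot $K$ is a closed $k$-braid in $D^2\times S^1\subset S^3$, the part of its exterior $E_K$ inside $D^2\times I$ is a copy of $H_k$.

**Lemma.**

(a) *If $\gamma_i=t+m_i$ for some $i$, then $M(\gamma_1,\gamma_2)$ is a solid torus, and it is obtained from $H$ by attaching one 2-handle.*

(b) *$E_K$ is obtained from $H_k$ by attaching $k-1$ 2-handles. The product $E_K\times I$ is a ribbon disc exterior with one 0-handle, $k$ 1-handles and $k-1$ 2-handles.*

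*Proof.* (a) Say $\gamma_1=t+m_1$. This curve meets the fibre $t$ once. So the circle fibration of $P\times S^1$ extends to a Seifert fibration over a disc with at most one exceptional fibre, and $M(\gamma_1,\gamma_2)$ is a solid torus.

Write $P$ as a disc $\Delta$ with two bands $b_1,b_2$, where $b_i$ separates the $i$-th hole from the outer boundary. Then $P\times S^1$ is $H$ together with the 1-handle $\Delta\times I'$ and the 2-handles $b_i\times I'$. The handle $b_i\times I'$ has one free face on $T_i$ and the other on the outer torus.

Filling $T_i$ adds a 2-handle along $\gamma_i$, which we choose to miss that face, and then a 3-handle. The 3-handle runs over $b_i\times I'$ exactly once and cancels it.

This leaves $H$, the 1-handle, and the 2-handles along $\gamma_1$ and $\gamma_2$. Draw $\gamma_1=t+m_1$ so that it winds around $m_1$ over $I$ and is vertical over $I'$. It then runs over the 1-handle exactly once and cancels it. One 2-handle remains.

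(b) The ball complementary to $D^2\times I$ meets $K$ in a trivial $k$-string tangle. Choose $k-1$ disjoint discs in this ball that separate the strings. Their neighbourhoods are 2-handles attached to $H_k$. The rest of $E_K$ consists of $k$ balls, each with an unknotted arc drilled out, and these are collars on annuli.

Multiplying by $I$ gives the handle count for $E_K\times I$. Finally, let $(B^3,a)$ be the knotted arc with closure $K$. Then $a\times I\subset B^3\times I$ is the standard ribbon disc for $K\#-K$, and its exterior is $E_K\times I$. ∎

## 4. Slicing the surface

In $\mathbb P^1\times\mathbb P^1$, with affine coordinates $(x,u)$, take the two lines at infinity together with the closure of one of the following configurations:
$$\textit{grid: }\ \{u^2=1\}\cup\{x=0\}\cup\{x=1\},\qquad\quad \textit{cusp: }\ \{u^2=x^3\}\cup\{x=1\}.$$
Each vertical line $x=j$ of the configuration has two crossings in $\mathbb C^2$. Cut at all these crossings, and let $W$ be the exterior of the resulting curve. By (C), $H_1(W)$ is generated by the meridians of the affine curves, and the slopes of the cuts vanish in it.

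**Proposition.** *Suppose that each vertical line has a cut of type $(1,1)$ and that $H_1(W)=0$. Then $W$ is a Mazur manifold. In the cusp case it is also a Poénaru manifold with one 0-handle, two 1-handles and two 2-handles.*

*Proof.* The bidiscs $\{|x|\le 2r^2,\ |u|\le 3r^3\}$, $r\ge1$, exhaust $\mathbb C^2$, and their boundaries are transverse to the curves. So before the cuts, the exterior is the bidisc $\{|x|\le2,\ |u|\le3\}$ minus a neighbourhood of the curves.

Slice it along $\operatorname{Re}x=\tfrac12$. Over this segment of the $x$-disc the curves form two disjoint strands, so the slice is $H$. We identify the two halves.

*A half containing a vertical line.* Over this half-disc the non-vertical curve consists of two disjoint graphs. Trivialize their complement over the half-disc, and then remove the vertical line. The result is
$$P\times(\text{annulus})=(P\times S^1)\times I,$$
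with $H$ lying in $P\times S^1\times\{0\}$ as in §3. Here $t$ is the meridian of the vertical line, and $m_1,m_2$ are the meridians of the two graphs. The linking tori of the crossings are $T_i\times\{1\}$, and their neighbourhoods in the boundary are isotopic to $T_i\times I$. By (C), the two cuts turn this half into $M(\gamma_1,\gamma_2)\times I$.

*The half containing the cusp.* Every non-constant orbit of $(x,u)\mapsto(r^2x,r^3u)$, $r>0$, crosses the boundary of this half-bidisc once, and the curve is a union of orbits. So here the curve is the cone on the closed 2-braid $\sigma_1^3$, the trefoil $K$. Removing a neighbourhood of the cone leaves $E_K\times I$, with $H\subset E_K\times\{0\}$ as in §3.

Thus
$$W=(N_0\times I)\cup_H(N_1\times I),$$
where $N_1$ is a solid torus, and $N_0$ is a solid torus (grid) or the trefoil exterior (cusp). By the Lemma, each $N_j\times I$ is $H\times I$ plus one 4-dimensional 2-handle. Gluing $H\times I$ to the other half along $H\times\{0\}$ only adds a collar. Hence
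$$W\;\cong\;(N_1\times I)\cup(\text{one 2-handle})\;\cong\;(N_0\times I)\cup(\text{one 2-handle}).$$

Since $N_1\times I=S^1\times B^3$, the first description has one handle of each index 0, 1, 2. So $\pi_1(W)$ is cyclic, and it is trivial because $H_1(W)=0$. A simply connected 2-complex of Euler characteristic 1 is contractible, so $W$ is a Mazur manifold. In the cusp case, the second description is the required Poénaru decomposition, by Lemma (b) with $k=2$. ∎

## 5. Proof of the Theorem

### Reading off the graphs

A *leg* $(c_1,\dots,c_r)$ at a vertex is a chain of weights $-c_1,\dots,-c_r$, read outwards. The symbol $2^k$ stands for $k$ entries equal to 2. Let $\Gamma(a,b\mid c,d)$ be the tree with two adjacent vertices of weight 0, the first carrying legs $a,b$ and the second carrying legs $c,d$.

The effect on the graph of a cut of type $(p,q)$ at $A\cap B$ is given by the usual Hirzebruch–Jung rule. Write $(p+q)/q=[d+1,c_1,\dots,c_r]$ as a negative continued fraction. Then $A^2$ drops by $d$, and $A$ acquires the leg $(c_1,\dots,c_r)$. The same holds for $B$ with $(p+q)/p$. We need four cases, up to exchanging $A$ and $B$.

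| type | drop of $A^2$ | leg at $A$ | drop of $B^2$ | leg at $B$ |
|---|---|---|---|---|
| $(1,k)$ | 1 | $(2^{k-1})$ | $k$ | none |
| $(n+1,n)$ | 2 | $(2^{n-1})$ | 1 | $(n+1)$ |
| $(n,2n+1)$ | 1 | $(2,n+1)$ | 3 | $(2^{n-1})$ |
| $(3n+1,4n+1)$ | 1 | $(5,2^{n-1})$ | 2 | $(2,2,n+1)$ |

In the grid, all six lines start with weight 0. After the four cuts the graph is $\Gamma(a,b\mid c,d)$. Its central vertices are the lines at infinity, and its legs begin with the lines $u=1$, $u=-1$, $x=0$, $x=1$. We denote the meridians of these four lines by $m_1,m_2,t_0,t_1$.

### The family $X(n)$

*Definition.* Take five lines in $\mathbb P^2$ with triple points $L_1\cap L_3\cap L_5$ and $L_2\cap L_4\cap L_5$. Blow these points up to get curves $L_6$ and $L_7$. Make cuts of type $(1,1)$ at $L_2\cap L_3$, $L_2\cap L_7$ and $L_5\cap L_6$, and a cut of type $(3n+1,4n+1)$ at $L_1\cap L_4$.

This leaves the path $L_2,L_1,L_6,L_3,L_4,L_7,L_5$, with weights $-2,-1,-2,-1,-2,-2,-2$. The legs in the last row of the table are attached to $L_1$ and $L_4$. Contracting $L_3$ and then $L_6$ gives
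$$X(n)=\Gamma\big((2),(5,2^{n-1})\mid(2,2),(2,2,n+1)\big).$$

*Parts 1 and 5.* Cut the grid with slopes
$$t_0+m_1,\qquad t_0+2m_2,\qquad t_1+m_1,\qquad nt_1+(2n+1)m_2 .$$
By the table, the graph is $X(n)$. In $H_1(W)$ the first three slopes give $t_0=t_1=-m_1=-2m_2$, and the fourth then gives $m_2=0$. By the Proposition, $W$ is a Mazur manifold. Its boundary is $\partial X(n)$ and its interior is a homology plane.

### The family $Y(n)$

*Definition.* Cut the cusp configuration with slopes $t+m$ and $(n+1)t+nm$, where $t$ and $m$ are the meridians of the line and of the curve $C=\{u^2=x^3\}$.

*Parts 2 and 5.* The two slopes force $t=m=0$ in $H_1(W)$. By the Proposition, $W$ is both a Mazur manifold and a Poénaru manifold with the required handles.

We record the graph for part 4. The closure of $C$ has self-intersection 12 and two ordinary cusps, at $(0,0)$ and $(\infty,\infty)$. Resolving each cusp lowers $C^2$ by 6. After the cuts, and after contracting the line $x=\infty$, there are three branch vertices in a row, of weights $-1,-2,-1$. The first has legs $(2)$ and $(3)$. The second, $C$, has the leg $(n+1)$. The third has legs $(2)$ and $(2,2,3,2^{n-1})$.

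### The family $Z(n)$

*Definition.* Take three lines $l_1,l_2,l_3$ through the origin of $\mathbb C^2\subset\mathbb P^2$ and the line at infinity $l_4$, with meridians $\mu_1,\dots,\mu_4$. Cut at $l_1\cap l_4$ and $l_2\cap l_4$ with slopes
$$(n+2)\mu_1+\mu_4,\qquad (n+1)\mu_2+n\mu_4 .$$
Then blow up a general point of $l_3$ and omit the exceptional curve from the divisor. (In [AS, §2.2] this point is said to lie on $l_4$. That is a misprint: it would give $H_1\ne0$, and [AS, §4] contracts $l_3$ as a $(-1)$-curve.)

Blowing up the origin and contracting $l_3$ gives
$$Z(n)=\Gamma\big((n+2),(2^{n})\mid(2^{n+1}),(n+1)\big).$$

*Part 3.* The three affine lines form the cone on three Hopf fibres. So the exterior of the four lines is the exterior of this link times $I$. By (C), the cuts turn it into $N\times I$, where $N$ is the link exterior filled along the two slopes above.

The class $-\mu_4=\mu_1+\mu_2+\mu_3$ is the Hopf fibre. Hence $N$ is Seifert fibred over a disc, with exceptional fibres of orders $n+2$ and $n+1$. Filling $N$ along $\mu_3$ restores a regular fibre and gives a union of two solid tori. Its first homology is
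$$\langle\,\mu_1,\mu_2\mid (n+1)\mu_1=\mu_2=n\mu_1\,\rangle=0,$$
so it is $S^3$. Therefore $N=E_K$, where $K$ is an $(n+1,n+2)$ torus knot with meridian $\mu_3$.

By §2, the last step of the definition attaches a 2-handle to $E_K\times I$ along $\mu_3$. This kills the fundamental group. Since $K$ is a closed $(n+1)$-braid, Lemma (b) gives one 0-handle, $n+1$ 1-handles and $n+1$ 2-handles in total. The Euler characteristic is 1, so the manifold is contractible. It is the required Poénaru manifold.

*Part 5.* Cut the grid with slopes
$$t_0+(n+1)m_1,\qquad t_0+m_2,\qquad t_1+m_1,\qquad nt_1+m_2 .$$
By the table, the graph is $Z(n)$. The slopes give $(n+1)m_1=m_2=nm_1$, so $H_1(W)=0$ and the Proposition applies.

### Part 4

Each of the three manifolds bounds a contractible exterior $W$ whose interior is a homology plane. In particular, each is a homology sphere. It remains to see that none is $S^3$.

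Split each along the tori corresponding to the edges between branch vertices. Every leg has all its entries at least 2, so it contributes an exceptional fibre. Each piece is therefore Seifert fibred, either over a disc with two exceptional fibres or over an annulus. Such pieces have incompressible boundary, so the fundamental group contains $\mathbb Z^2$. ∎

**Remark.** The cusp configuration with slopes $t+m$ and $nt+(n+1)m$ gives the family $W(n)$ of [AS, Sa], whose first member is Ramanujam's surface. The Proposition applies unchanged. This recovers Kirby's theorem in a stronger form: Ramanujam's surface is itself diffeomorphic to the interior of a Mazur manifold.
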